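\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\def\lra{\longrightarrow}
\def\wt#1{\widetilde{#1}}
\def\wh#1{\widehat{#1}}
\def\ov#1{\overline{#1}}
\def\lr#1{\langle#1\rangle}
\def\si{\sigma}\def\Si{\Sigma}\def\om{\omega}\def\al{\alpha}
\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\P{\mathbb P}
\def\cH{\mathcal H}\def\cJ{\mathcal J}\def\cM{\mathcal M}\def\cU{\mathcal U}
\def\cP{\mathcal P}\def\cW{\mathcal W}\def\cZ{\mathcal Z}\def\fM{\mathfrak M}
\def\fj{\mathfrak j}\def\dbar{\bar\partial}
\def\tnd{\textnormal{d}}\def\ind{\textnormal{ind}\,}\def\Bd{\textnormal{Bd}\,}
\def\st{\textnormal{st}}\def\ev{\textnormal{ev}}\def\BM{\textnormal{BM}}

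\begin{document}

\title{Real Ruan-Tian Pseudocycles via Chains of Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Zinger showed that real inhomogeneous perturbations of the Cauchy-Riemann equation
define Gromov-Witten pseudocycles for semi-positive real symplectic manifolds in all genera.
We give a shorter proof.
Each bubble tree is considered on its own and is either discarded or replaced by
a shortest chain of simple spheres.
No stratification by decorated graphs or reduction to simple stable maps is needed.
All transversality statements follow from one lemma,
whose real version is obtained from the complex one by averaging.
\end{abstract}

\tableofcontents

\section{Introduction}

The $J$-holomorphic curves of~\cite{Gr} can be counted directly in a semi-positive
symplectic manifold.
After a generic perturbation of the equation, the moduli space maps to a pseudocycle,
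and its intersection numbers are the \textsf{Gromov-Witten} (or \textsf{GW-}) \textsf{invariants};
see \cite{MS} for genus~0 and \cite{RT,RT2} for all genera.
The main task in this construction is to show that the degenerate maps
contribute only in codimension~2.

A \textsf{real symplectic manifold} $(X,\om,\phi)$ carries an involution~$\phi$
with $\phi^*\om=-\om$. We denote its fixed locus by~$X^\phi$ and its real dimension by~$2n$.
Invariant counts of real rational curves go back to~\cite{Wel};
see also \cite{Cho,Ge}.
Georgieva and Zinger~\cite{GZ} oriented the moduli spaces of real maps of every genus
when $n$ is odd and $X$ is endowed with a \textsf{real orientation}.
The latter consists of a complex line bundle~$L$ with a conjugation~$\wt\phi$ lifting~$\phi$,
a homotopy class of isomorphisms
$\Lambda^{\textnormal{top}}_{\C}(TX,\tnd\phi)\approx(L,\wt\phi)^{\otimes2}$,
and a compatible spin structure on $TX^\phi\oplus2(L^*)^{\wt\phi^*}$.
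Zinger~\cite{Z17} then carried out the construction of~\cite{RT2} in the real setting.
His hypothesis \cite[Definition~1.2]{Z17} involves the involutions
$\tau(z)=1/\bar z$ and $\eta(z)=-1/\bar z$ on~$\P^1$ and reads as follows for odd~$n$.

\begin{dfn}\label{SP_dfn}
A real symplectic $2n$-manifold with $n$ odd is \textsf{semi-positive} if every class
$B'\in H_2(X;\Z)$ with $\lr{\om,B'}>0$ has the following properties,
where $c=\lr{c_1(X),B'}$.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item If $B'$ is spherical and $c\ge3-n$, then $c\ge0$.
\item If $B'$ is represented by an equivariant map from $(\P^1,\tau)$ or $(\P^1,\eta)$
and $c\ge2-n$, then $c\ge0$. In the case of~$\tau$, moreover $c\ge1$.
\end{enumerate}
\end{dfn}

We reprove the main result of that paper, \cite[Theorem~3.3]{Z17};
it is Theorem~\ref{main_thm} below.
The proof in~\cite{Z17} replaces a degenerate map by a simple stable map.
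This identifies bubbles with the same image, wherever they are attached.
It can raise the genus and create loops of constant components,
and these effects must be tracked through the combinatorics, the transversality argument,
and the dimension count.

Our starting point is that different bubble trees need never be compared.
A tree meets the rest of the marked curve in at most two points,
so it matters only through a condition on one or two points of~$X$.
The inhomogeneous term makes the rest of the curve transverse to any product of such conditions,
whether or not the trees share spheres.
Within a tree, we keep at most one chain of spheres.
If a chain contains a sphere and its conjugate, it can be shortened by applying~$\phi$
to its remaining part.
A shortest chain together with its conjugate is therefore simple in the usual complex sense,
and its transversality follows from the complex argument by averaging.

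Several of these ideas have precedents.
Passing to the simple spheres underlying a bubble tree, and the complex transversality argument,
are as in \cite[Chapters~3,6]{MS} and \cite{RT,RT2}.
Making the spheres regular with~$J$ and then moving the principal curve with
the inhomogeneous term is the method of Hofer and Salamon~\cite{HS} in Floer theory.
The shortening step is the classical reflection principle for paths,
and averaging is a standard device in equivariant problems.
Equivariant transversality for real spheres appears in \cite{Wel,Cho,Ge}.
Without an inhomogeneous term, coincidences between trees do matter;
see the refined reduction of Cela and Doan~\cite{CD}.
Like~\cite{Z17}, we quote Gromov compactness, gluing at a single node,
and the orientation theorem of~\cite{GZ}.
We use no result proved in~\cite{Z17}.

Two terms in the statement need more care than they receive in~\cite{Z17}.
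The covers of the Deligne-Mumford space used to define the perturbations may be branched,
and then more than two sheets of the moduli space can meet along the one-nodal maps.
Section~\ref{pseudo_subs} allows for this and explains how to regroup the sheets into a manifold.
Also, the perturbations have compact support in a non-compact space,
so we formulate genericity for each sufficiently large support.

Section~\ref{term_sec} reviews the covers and pseudocycles.
The theorem and the quoted results are stated in Section~\ref{main_subs}.
Sections~\ref{chain_subs} and~\ref{model_subs} introduce the spaces
that cover the degenerate maps.
The dimension estimate is obtained in Section~\ref{tree_subs},
and the theorem is deduced in Section~\ref{proof_subs}.
The regularity of these spaces, Proposition~\ref{reg_prp},
is established in Section~\ref{trans_sec}.

\section{Terminology and notation}
\label{term_sec}

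\subsection{Moduli spaces of curves}
\label{DM_subs}

Fix $g,l\in\Z^{\ge0}$ with $g+l\ge2$.
Let $\ov\cM_{g,2l}$ be the Deligne-Mumford orbifold of stable genus~$g$ curves
with marked points $z_1^\pm,\ldots,z_l^\pm$.
Let $\R\ov\cM_{g,l}$ be the orbifold of such curves together with an anti-holomorphic
involution~$\si$ exchanging each~$z_i^+$ with~$z_i^-$.
Its charts are the real loci of the bases of Kuranishi families.
A point of a curve is \textsf{real} if it is fixed by~$\si$.
A real node is an \textsf{H-node} if $\si$ preserves each of its branches
and an \textsf{E-node} otherwise.

\begin{dfn}\label{cover_dfn}
A \textsf{cover} is a compact normal complex space~$\wt\cM$ with a family $\wt\cU\lra\wt\cM$
of stable marked curves whose classifying morphism $p\colon\wt\cM\lra\ov\cM_{g,2l}$
is a finite branched covering of the orbifold, unbranched over the smooth curves.
\end{dfn}

The regular covers of \cite[Definition~2.2]{Z17}, such as those constructed in~\cite{BP},
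are covers in this sense.
The condition imposed there on the boundary divisors will not be needed.
Define
$$\R\wt\cM=\R\ov\cM_{g,l}\times_{\ov\cM_{g,2l}}\wt\cM .$$
A point of this space is a fiber of~$\wt\cU$ with an involution as above.
Thus the pullback $\R\wt\cU$ of~$\wt\cU$ to~$\R\wt\cM$ has a fiberwise involution~$\si$.

A normal branched covering is determined by its unbranched part.
Over a Kuranishi chart at a curve with $N$ nodes, each local branch of~$p$
is therefore a quotient of a map
$(\zeta_1,\ldots,\zeta_N,y)\mapsto(\zeta_1^m,\ldots,\zeta_N^m,y)$,
where the first $N$ coordinates of the chart smooth the nodes.
This has two consequences.
\begin{enumerate}[label=(S\arabic*),leftmargin=*]
\item\label{S1} The \textsf{stratum} of $\R\wt\cM$ consisting of curves with $N$ nodes
is a manifold of dimension $3g-3+2l-N$.
It is an unbranched covering of the corresponding stratum of~$\R\ov\cM_{g,l}$,
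of degree $\deg p$ if $N=0$.
\item\label{S2} Near a curve with one node, $\R\wt\cM$ is the product of this stratum with
$$\Lambda_m=\big\{\zeta\in\C\colon\zeta^m\in\R,~|\zeta|<\epsilon\big\}$$
for some $m\ge1$, and $\zeta^m$ is the parameter smoothing the node.
This parameter is positive on $m$ of the $2m$ rays of~$\Lambda_m$ and negative on the others.
\end{enumerate}

\subsection{Pseudocycles}
\label{pseudo_subs}

Let $M$ be a compact orbifold.
A subset of~$M$ has \textsf{dimension at most~$k$} if it is covered by the images of
countably many smooth maps from second countable manifolds of dimensions at most~$k$.
The \textsf{boundary} $\Bd f$ of a map $f\colon V\lra M$ is the compact set of limits of
sequences $f(v_j)$ such that $v_j$ has no convergent subsequence.

In view of~\ref{S2}, we allow the following domains.
A $d$-dimensional \textsf{book}~$V$ is obtained from a smooth oriented $d$-manifold
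with boundary~$V'$ by collapsing the fibers of a finite smooth covering $\partial V'\lra V_1$.
We require that each local orientation of~$V_1$ be induced by exactly half of the sheets.
The book then has a fundamental class in Borel-Moore homology,
which is determined by the orientation of $V-V_1$.
A map $f\colon V\lra M$ is a \textsf{pseudocycle} if it is smooth on~$V'$ and
$\Bd f$ has dimension at most $d-2$.

If there are two sheets, this is a pseudocycle in the usual sense of \cite{MS,Z08}.
Indeed, we can choose a collar of~$\partial V'$ and write its normal coordinate as $e^{-1/|\rho|}$.
With $\rho$ taken positive on one side and negative on the other,
$V$ becomes a smooth oriented manifold and $f$ a smooth map.
In general, triangulate~$V_1$ and discard its $(d-2)$-skeleton.
Over each remaining open simplex, join the sheets in this way in pairs
with opposite boundary orientations.
The result is a pseudocycle in the usual sense that agrees with~$f$ outside of~$V_1$.

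We recall the homology class of a pseudocycle; compare \cite{Sch,Z08}.
A compact set $\Omega\subset M$ of dimension at most~$k$ has zero
$(k+1)$-dimensional Hausdorff measure.
Its covering dimension is thus at most~$k$ \cite[Chapter~VII]{HW},
and so $H^{\BM}_j(\Omega;\Z)=0$ for $j>k$.
By the long exact sequence, the restriction
\begin{equation}\label{BM_e}
H_d(M;\Z)\lra H_d^{\BM}(M-\Omega;\Z)
\end{equation}
is injective if $k=d-1$ and bijective if $k=d-2$.
A pseudocycle~$f$ is proper over $M-\Bd f$.
Its class $[f]$ is the element of $H_d(M;\Z)$ that restricts to
the pushforward of the fundamental class.
This class is unchanged by the regrouping of sheets above.

\section{Real Ruan-Tian pseudocycles}

From now on, $(X,\om,\phi)$ is a compact semi-positive real symplectic $2n$-manifold
with $n$~odd, and $B\in H_2(X;\Z)$. We set
$$d=\lr{c_1(X),B}+(n-3)(1-g)+2l .$$

\subsection{Main statement}
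\label{main_subs}

Fix a cover~$p$, and let $\R\wt\cU^*\subset\R\wt\cU$ be the complement of the nodes.
Denote by $\cJ_\om^\phi$ the space of $\om$-compatible almost complex structures~$J$
with $\phi^*J=-J$.
An \textsf{inhomogeneous term} for~$J$ is a smooth family~$\nu$ of complex anti-linear maps
$\nu(z,x)$ from the vertical tangent line at $z\in\R\wt\cU^*$ to~$T_xX$,
which vanishes for $z$ outside of a compact subset of~$\R\wt\cU^*$.
At the singular points of~$\R\wt\cM$, smoothness refers to local embeddings
into Euclidean spaces.
The term is \textsf{real} if $\tnd\phi\circ\nu=\nu\circ\tnd\si$.
Let $\cH$ be the space of pairs $(J,\nu)$ with $J\in\cJ_\om^\phi$ and $\nu$ real.

A $\si$-invariant compact subset $K\subset\R\wt\cU^*$ is \textsf{large} if its interior meets
every irreducible component of every fiber.
Since $\R\wt\cM$ is compact, every compact subset of~$\R\wt\cU^*$ lies in a large one.
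Let $\cH_K\subset\cH$ consist of the pairs with $\nu$ supported in $K\times X$,
with the $C^\infty$-topology.
We call a subset of~$\cH$ \textsf{Baire} if it meets $\cH_K$ in a dense $G_\delta$-set
for every large~$K$.
Since $\cH$ is a countable union of the closed subspaces~$\cH_K$,
such a subset is also a dense $G_\delta$-set in~$\cH$.

\begin{dfn}
A \textsf{real $(J,\nu)$-map} consists of a connected nodal genus~$g$ curve $(\Si,\fj)$
with an anti-holomorphic involution~$\si$ and $l$ conjugate pairs of marked points,
and of equivariant maps $u_\cM\colon\Si\lra\R\wt\cU$ and $u\colon\Si\lra X$.
The map~$u_\cM$ identifies the stabilization of~$\Si$ with a fiber, and
\begin{equation}\label{CR_e}
\dbar_Ju\equiv\tfrac12\big(\tnd u+J\circ\tnd u\circ\fj\big)=\nu(u_\cM,u)\circ\tnd u_\cM .
\end{equation}
\end{dfn}

The components contracted by~$u_\cM$ are rational, and $u$ is $J$-holomorphic on them.
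The map is \textsf{stable} if $u$ is non-constant on each of them
that has fewer than three nodal or marked points.
It is \textsf{simple} if the non-constant restrictions of~$u$ to the contracted components
are not multiply covered and have distinct images.
Let $\ov\fM(J,\nu)$ be the space of isomorphism classes of stable real $(J,\nu)$-maps
of degree~$B$, with the Gromov topology.
Its subspaces $\fM_0(J,\nu)$ and $\fM_1(J,\nu)$ consist of the simple maps
with no nodes and with one node, respectively; their union is~$\fM^\star(J,\nu)$.
The stabilized domain and the values $u(z_i^+)$ define a map
$$f=\st\times\ev\colon\ov\fM(J,\nu)\lra M\equiv\R\ov\cM_{g,l}\times X^l .$$

\begin{thm}[{\cite[Theorem~3.3]{Z17}}]\label{main_thm}
Let $(X,\om,\phi)$ be a compact semi-positive real symplectic $2n$-manifold
with $n$ odd and with a real orientation.
Let $g+l\ge2$ and $B\in H_2(X;\Z)$.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
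\item There is a Baire subset $\wh\cH\subset\cH$ such that
$f\colon\fM^\star(J,\nu)\lra M$ is a pseudocycle of dimension~$d$
for every $(J,\nu)\in\wh\cH$.
\item Its homology class does not depend on $(J,\nu)\in\wh\cH$.
The quotient of this class by $\deg p$ in $H_d(M;\Q)$ does not depend on the cover~$p$ either.
\end{enumerate}
\end{thm}

We now state the three results that we quote.
Let $\al$ be a pair in~$\cH_K$ or a smooth path $[0,1]\lra\cH_K$.
For a path, $\ov\fM(\al)$ consists of a time~$t$ and an element of $\ov\fM(\al(t))$,
and likewise for the subspaces.
\begin{enumerate}[label=(Q\arabic*),leftmargin=*]
\item\label{Q1} \emph{Compactness} \cite{RT,LT,Liu}.
The space $\ov\fM(\al)$ is compact and metrizable, and $f$ is continuous.

\item\label{Q2} \emph{Gluing at one node} \cite{RT,LT,MS,Liu}.
Suppose $\fM_0(\al)$ and $\fM_1(\al)$ are cut out transversely,
and so are their parts over $t=0,1$ in the case of a path.
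Then each point of $\fM_1(\al)$ has a neighborhood in $\ov\fM(\al)$ homeomorphic to
$U\times\Lambda_m$, where $U$ is open in $\fM_1(\al)$ and $\zeta^m$ smooths the node.
Here $m$ is as in~\ref{S2} if the node survives stabilization, and $m=1$ otherwise.
For a pair~$\al$, separating the rays of~$\Lambda_m$ turns $\fM^\star(\al)$ into
a smooth manifold with boundary, with normal coordinate $-1/\log|\zeta|$,
on which $f$ is smooth; see \cite{FOOO1} and \cite[Parts~3,4]{FOOO2}.

\item\label{Q3} \emph{Orientations} \cite[Theorem~1.3 and the discussion following it]{GZ}.
A real orientation orients the determinant line of the linearization of~\eqref{CR_e},
with the deformations of the domain included, at every real map with smooth domain.
This orientation is invariant under isomorphisms and continuous in all data.
It extends across the one-nodal maps: in the charts of~\ref{Q2},
the rays with $\zeta^m>0$ and the rays with $\zeta^m<0$ induce opposite orientations on~$U$.
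\end{enumerate}
The gluing theorems cited are written for closed or bordered curves.
They are applied equivariantly, as in \cite[Section~4]{Z17}.
The term~$\nu$ vanishes near the nodes of the stable curve and is absorbed
by Gromov's graph construction near the other nodes.
Along each ray, it is a smooth function of~$|\zeta|$ and hence of $-1/\log|\zeta|$.

\subsection{Chains of spheres}
\label{chain_subs}

A \textsf{sphere} is a simple $J$-holomorphic map $w\colon\P^1\lra X$, up to reparametrization.
We write $c(w)$ for its Chern number and call it \textsf{null} if $c(w)=0$.
Every non-constant $J$-holomorphic map from~$\P^1$ covers a unique sphere,
and a sphere is determined by its image \cite[Section~2.5]{MS}.
The \textsf{conjugate} of~$w$ is $\phi\circ w\circ\tau$.
Two spheres are \textsf{related} if they are equal or conjugate.
A sphere is \textsf{real} if it equals its conjugate.
Then $\phi\circ w=w\circ\si_w$ for a unique involution~$\si_w$,
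which is equivalent to~$\tau$ or~$\eta$.
The \textsf{real points} of~$w$ are the fixed points of~$\si_w$;
a non-real sphere has none.
If an equivariant map from $(\P^1,\tau)$ covers~$w$,
the covering is equivariant and so takes real points to real points.

The \textsf{type} of a sphere records its homology class, whether it is real,
and if so the type of~$\si_w$.
By \textsf{index} we mean the expected dimension for a single pair $(J,\nu)$. Thus
\begin{equation}\label{sphere_e}
\ind w=\begin{cases}c(w)+n-3,&\text{if $w$ is real};\\
2\big(c(w)+n-3\big),&\text{otherwise}.\end{cases}
\end{equation}

\begin{dfn}\label{chain_dfn}
Let $Y$ be $X$ or~$X^\phi$.
A \textsf{chain} of length $k\ge1$ starting in~$Y$ consists of a point $x_0\in Y$,
pairwise unrelated spheres $w_1,\ldots,w_k$, and points $a_j,b_j$ in the domain of~$w_j$
such that
\begin{equation}\label{link_e}
w_1(a_1)=x_0,\qquad w_j(a_j)=w_{j-1}(b_{j-1})\quad\text{for }j\ge2 .
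\end{equation}
We require that $b_j\ne a_j$, and that $b_j\ne\si_{w_j}(a_j)$ if $w_j$ is real.
The \textsf{ends} of the chain are $x_0$ and~$w_k(b_k)$.
A \textsf{tail} is defined in the same way, but without the point~$b_k$;
its only end is~$x_0$.
\end{dfn}

The type of a chain or tail records~$Y$, the types of the spheres,
and which of the points $a_j,b_j$ are real.
The $k$ equations~\eqref{link_e} are the \textsf{links}.
The $j$-th link is \textsf{real} if $a_j$ is real and either $b_{j-1}$ is real
or $j=1$ and $Y=X^\phi$.
We view a real link as an equation in~$X^\phi$ and any other link as an equation in~$X$.
The index is thus the sum of $\dim Y$, of the numbers $\ind w_j$,
of 1 for each real and 2 for each non-real point $a_j,b_j$,
and of $-n$ for each real and $-2n$ for each non-real link.

\subsection{Cores and models}
\label{model_subs}

A \textsf{core} consists of a fiber~$C$ of $\R\wt\cU$ and an equivariant
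solution~$u_0$ of~\eqref{CR_e} on the normalization of~$C$.
No condition is imposed at the nodes.
We also allow a finite $\si$-invariant set of \textsf{extra points} on~$C$,
distinct from the nodes and the marked points.
We choose a point~$z$ from each $\si$-orbit of nodes, marked points, and extra points,
taking $z_i^+$ for the marked points, and order the branches at each node.
Let $|z|\in\{1,2\}$ be the size of the orbit.
Set $Y_z=X^\phi$ if $z$ is real and $Y_z=X$ otherwise.
The values of~$u_0$ over~$z$ form a point of the manifold~$V_z$ in the following table.
At an E-node, we record the value on the first branch only,
as it determines the other.
The number~$\kappa_z$ is used below.
$$\begin{array}{c|ccccc}
z&\text{non-real node}&\text{H-node}&\text{E-node}&\text{marked point}&\text{extra point}\\ \hline
V_z&X\times X&X^\phi\times X^\phi&X&X&Y_z\\
\kappa_z&2&1&1&0&-|z|
\end{array}$$

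A \textsf{constraint} at~$z$ is a space~$Z_z$ with a map to~$V_z$.
The space is either~$Y_z$, of index $\dim Y_z$,
or the space of chains or tails of a given type.
Each component of the map is the inclusion of~$Y_z$ or an end,
possibly followed by~$\phi$.
If $z=z_i^+$, a constraint includes one more map $\ev_i\colon Z_z\lra X$ of the same form.

We cover the strata of~$\R\wt\cM$ by countably many open sets~$S$
over which the normalized curves and their special points can be trivialized.
A \textsf{model}~$\mu$ consists of such a set~$S$, a class $B_0\in H_2(X;\Z)$,
the numbers of real and non-real extra points, and a constraint at each~$z$.
There are countably many models.
Let $\cZ_\mu(J,\nu)$ be the space of degree~$B_0$ cores over~$S$,
with extra points and with elements of the spaces~$Z_z$ whose images in~$V_z$
equal the values of~$u_0$.
The curve~$C$ and the maps~$\ev_i$ define a map $f_\mu\colon\cZ_\mu(J,\nu)\lra M$.

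If $C$ has $N$ nodes, its normalization has Euler characteristic $2(1-g+N)$.
By Riemann-Roch and~\ref{S1}, the cores have index
$$\lr{c_1(X),B_0}+n(1-g+N)+(3g-3+2l-N)=d-\lr{c_1(X),B-B_0}+(n-1)N .$$
An extra point adds~$|z|$ to the index, and a constraint adds $\ind Z_z-\dim V_z$.
The difference $\dim V_z-\dim Y_z$ equals $n|z|$ at a node and 0 elsewhere.
Since the numbers $|z|$ at the nodes add up to~$N$, we obtain
\begin{equation}\label{ind_e}
\ind\mu=d-\lr{c_1(X),B-B_0}-\sum_z\big(\kappa_z+\dim Y_z-\ind Z_z\big).
\end{equation}

We treat pairs and paths together.
Let $\al\colon I\lra\cH_K$, where $I$ is a point or the interval $(0,1)$.
A sphere, chain, tail, or core for~$\al$ is a time $t\in I$ with such an object for~$\al(t)$.
In the definition of $\cZ_\mu(\al)$, we let each chain or tail have \emph{its own time}.
We require only the first of them to have the same time as the core.
If $\mu$ involves $r$ chains and tails, the expected dimension of $\cZ_\mu(\al)$ is then
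\begin{equation}\label{dim_e}
\ind\mu+\max(1,r)\dim I .
\end{equation}
Requiring all times to agree would destroy transversality
when the same chain is used at two points.

We call $\al$ \textsf{regular} if its spaces of spheres, chains, and tails of every type
and all spaces $\cZ_\mu(\al)$ are cut out transversely.
They are then manifolds of the expected dimensions, and the maps~$f_\mu$ are smooth.

\begin{prp}\label{reg_prp}
The regular pairs form a Baire subset $\wh\cH\subset\cH$.
Any two of them are joined by a smooth path in some~$\cH_K$
whose restriction to $(0,1)$ is regular.
\end{prp}

\subsection{Reduction of bubble trees}
\label{tree_subs}

Throughout this section, $\al$ is regular and all spheres are holomorphic
for the almost complex structure of some~$\al(t)$.
Semi-positivity is used only in the next lemma.

\begin{lmm}\label{pos_lmm}
Every sphere~$w$ satisfies $c(w)\ge0$ and $c(w)+n-3\ge0$.
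If $w$ has a real point, then $c(w)\ge1$.
\end{lmm}

\begin{proof}
If $n=1$, then $w$ is an isomorphism onto a component of~$X$ and $c(w)=2$.
Suppose $n\ge3$.
Regularity gives $\ind w\ge-1$.
By~\eqref{sphere_e}, $c(w)\ge2-n$ if $w$ is real and $c(w)\ge3-n$ otherwise.
The claims now follow from Definition~\ref{SP_dfn}.
\end{proof}

\begin{lmm}\label{ind_lmm}
Let $c_j=c(w_j)$ and $c=c_1+\ldots+c_k$. The index is at most
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item\label{ia} $2n+2c-2$ for a chain starting in~$X$;
\item\label{ib} $n+c-1$ for a chain starting in~$X^\phi$ with all points $a_j,b_j$ real;
\item\label{ic} $n+2c-2$ for a chain of non-real spheres starting in~$X^\phi$;
\item\label{id} $n+2c-c_k-1$ for a tail starting in~$X$ whose only real sphere is~$w_k$;
\item\label{ie} $\dim Y+c-4$ for a tail starting in~$Y$ with Chern numbers $(0)$ or $(1,0)$.
\end{enumerate}
\end{lmm}

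\begin{proof}
Let $\delta_j$ be the joint contribution of~$w_j$, $a_j$, and the $j$-th link.
Let $\beta_j\in\{1,2\}$ be the contribution of~$b_j$.
The index is $\dim Y+\sum\delta_j+\sum\beta_j$.
For a real link,
$$\delta_j=(c_j+n-3)+1-n=c_j-2\qquad\text{and}\qquad c_j\ge1 .$$
For a non-real link, $\delta_j\le\ind w_j+2-2n$.
Since $c_j+n-3\ge0$, this gives
$$\delta_j\le2c_j-4,\qquad\text{and also}\quad\delta_j\le c_j-n-1\text{ if $w_j$ is real}.$$
If $j\ge2$ and the $j$-th link is real, then $\beta_{j-1}+\delta_j=c_j-1\le2c_j-2$.
Thus $\beta_{j-1}+\delta_j\le2c_j-2$ for every $j\ge2$.

In~\ref{ia}, the first link is not real, and the index is at most
$2n+(2c_1-4)+\sum_{j\ge2}(2c_j-2)+2$.
In~\ref{ib}, it equals $n+\sum(c_j-1)$.
In~\ref{ic} and~\ref{id}, no link is real.
The index is then at most $n+\sum(2c_j-2)$ and
$2n+\sum_{j<k}(2c_j-2)+(c_k-n-1)$, respectively.
In~\ref{ie}, a null sphere has no real points.
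Thus $\delta_1\le-4$ in the first case,
while $\delta_1\le-1$ and $\beta_1+\delta_2\le-2$ in the second.
\end{proof}

Let $\cW$ be a set of spheres closed under conjugation
and $R\subset X$ be a $\phi$-invariant subset.
A \textsf{route} from $x\in X$ to~$R$ is a sequence of points $x=x_0,\ldots,x_k\in R$
and spheres $w_1,\ldots,w_k\in\cW$ such that $x_{j-1}$ and~$x_j$ lie on~$w_j$.
It is \textsf{real} if $x_{j-1}$ and~$x_j$ are images of real points of~$w_j$ for every~$j$.

\begin{lmm}\label{route_lmm}
In a shortest route from $x$ to~$R$, the spheres are pairwise unrelated,
none of them is contained in~$R$, and $x_j\notin\{x_{j-1},\phi(x_{j-1})\}$.
The same holds for a shortest real route.
If $k\ge1$, any choice of preimages $a_j,b_j$ of $x_{j-1},x_j$ thus makes such a route a chain.
\end{lmm}

\begin{proof}
Suppose $w_i$ and $w_j$ are related with $i<j$.
After applying~$\phi$ to $x_j$ and to the rest of the route if necessary,
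we can assume that $x_j$ lies on~$w_i$.
We can then delete $w_{i+1},\ldots,w_j$.
If $x_j\in\{x_{j-1},\phi(x_{j-1})\}$, we can delete~$w_j$ in the same way.
If $w_j$ is contained in~$R$, we can stop at~$x_{j-1}$.
These operations take real routes to real routes.
\end{proof}

Now fix an element of $\ov\fM(\al)$, and let $C$ be the image of~$u_\cM$.
The restriction of~$u$ to the non-contracted components is a core~$u_0$.
For $z\in C$, the preimage $T_z=u_\cM^{-1}(z)$ is either a point or a
\textsf{tree} of rational curves.
A tree is attached to the rest of~$\Si$ at two points if $z$ is a node and at one point otherwise.
It carries a marked point exactly when $z$ is marked.
By stability, it has a non-constant component.

Let $c(T_z)$ be the Chern number of $u$ on $T_z\cup\si(T_z)$.
It is non-negative by Lemma~\ref{pos_lmm} and even if $z$ is not real.
Let $\cW$ be the set of spheres covered by the components of $T_z\cup\si(T_z)$.
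Since $T_z$ is connected, any two points of $u(T_z)$ are joined by a route in~$\cW$.
Denote by~$x$ the value of~$u$ at the (first) attaching point.
If $z$ is a non-real node, an H-node, or a marked point,
let $y$ be its value at the second attaching point or at the marked point.
We say that $T_z$ is \textsf{stretched} in the following three cases:
\begin{enumerate}[label=(\Alph*),leftmargin=*,align=left]
\item[(C)] $z$ is a non-real node or a marked point, and $y\notin\{x,\phi(x)\}$;
\item[(H)] $z$ is an H-node, and $y\ne x$;
\item[(E)] $z$ is an E-node, and $x\notin X^\phi$.
\end{enumerate}
If $T_z$ is not stretched, then $x\in Y_z$, and $y$ equals $x$ or~$\phi(x)$ when it is defined.

\begin{lmm}\label{tree_lmm}
Let $T=T_z$ be a tree.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item\label{t1} Suppose $T$ is stretched.
Then there is a chain or tail of index at most $\dim Y_z+c(T)-|z|$ with the following property.
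In case~\textnormal{(C)}, it is a chain from $x$ to $y$ or~$\phi(y)$.
In case~\textnormal{(H)}, it is a chain from $x$ to~$y$ as in Lemma~\ref{ind_lmm}\ref{ib}.
In case~\textnormal{(E)}, it has $x$ as an end.
\item\label{t2} Suppose $T$ is not stretched, $c(T)\le1$, and $\cW$ contains a null sphere.
Then there is a tail starting in~$Y_z$ with end~$x$ and of index at most $\dim Y_z+c(T)-4$.
\end{enumerate}
\end{lmm}

\begin{proof}
Distinct spheres in~$\cW$ are covered by distinct components,
and all Chern numbers are non-negative.
The Chern numbers of the spheres in~$\cW$ therefore add up to at most~$c(T)$.

(C) Take a shortest route from $x$ to $\{y,\phi(y)\}$.
Its spheres are pairwise unrelated, and each is related to a sphere covered by a component of~$T$.
Thus $2c\le c(T)$, and Lemma~\ref{ind_lmm}\ref{ia} applies.

(H) The involution fixes both attaching points.
It thus preserves every component on the path between them in~$T$ and fixes every node on this path.
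Hence there is a real route from $x$ to~$y$.
A shortest one has $c\le c(T)$, and Lemma~\ref{ind_lmm}\ref{ib} applies.

(E) Let $R$ be the union of $X^\phi$ and the real spheres in~$\cW$.
An involution of a finite tree fixes a vertex or an edge.
Thus $\si$ preserves a component or fixes a node of~$T$, and so $u(T)$ meets~$R$.
Take a shortest route from $x$ to~$R$; its spheres are not real.
If it ends in~$X^\phi$, it has positive length.
Read backwards, it is then a chain as in Lemma~\ref{ind_lmm}\ref{ic}.
Otherwise, it ends on a real sphere.
Appending this sphere gives a tail as in Lemma~\ref{ind_lmm}\ref{id}.
The conjugates of the non-real spheres also belong to~$\cW$.
Thus $2c\le c(T)$ in the first case and $2c-c_k\le c(T)$ in the second.

\ref{t2} Take a shortest route from $x$ to the union of the null spheres in~$\cW$.
Its spheres have positive Chern numbers.
Since $c(T)\le1$, there is at most one of them, and its Chern number is~1.
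Appending a null sphere gives a tail as in Lemma~\ref{ind_lmm}\ref{ie} with $c\le c(T)$.
\end{proof}

\begin{prp}\label{bd_prp}
If $\al\colon I\lra\cH_K$ is regular, then $f\big(\ov\fM(\al)-\fM^\star(\al)\big)$
has dimension at most $d-2+\dim I$.
\end{prp}

\begin{proof}
We associate a model~$\mu$ to each element of $\ov\fM(\al)$.
Consider one point $z\in C$ from each orbit of nodes, marked points, and points that carry trees.
If Lemma~\ref{tree_lmm} applies to~$T_z$, we take $Z_z$ to be the space of chains or tails
of the type it provides; if $z$ is neither a node nor marked, we make it an extra point.
If the lemma does not apply, we discard~$T_z$.
We then take $Z_z=Y_z$ at a node or marked point and forget~$z$ otherwise.
In each case, the ends or the point $x\in Y_z$ recover $x$ and~$y$, up to an application of~$\phi$.
This specifies the constraints.
The core, the extra points, and the chosen elements of the spaces~$Z_z$
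form a point of~$\cZ_\mu(\al)$.
Its image under~$f_\mu$ is the image of the original map under~$f$.

The numbers $c(T_z)$ add up to $\lr{c_1(X),B-B_0}$.
By~\eqref{ind_e}, $\ind\mu=d-\sum_z\lambda_z$, where
$$\lambda_z=c(T_z)+\kappa_z+\dim Y_z-\ind Z_z$$
if $z$ is kept and $\lambda_z=c(T_z)$ if it is forgotten.
There are four possibilities.
\begin{itemize}[leftmargin=*]
\item Lemma~\ref{tree_lmm}\ref{t1} applies.
Then $z$ is a node or a marked point, and $\lambda_z\ge|z|+\kappa_z\ge2$.
\item Lemma~\ref{tree_lmm}\ref{t2} applies. Then $\lambda_z\ge4+\kappa_z\ge2$.
\item $T_z$ is a point. Then $\lambda_z=|z|$ at a node and $\lambda_z=0$ at a marked point.
\item $T_z$ is a discarded tree.
Then $c(T_z)\ge1$, for otherwise all its spheres would be null
and Lemma~\ref{tree_lmm} would apply.
We have $\lambda_z=c(T_z)+|z|\ge2$ at a node and $\lambda_z=c(T_z)$ elsewhere.
If $\lambda_z=1$, then $z$ is a real smooth point and $T_z$ covers no null sphere.
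It thus has just one non-constant component, which is simple because its Chern number is~1.
By stability, $T_z$ has no other components.
\end{itemize}
If $\sum\lambda_z\le1$, the domain is therefore smooth, or has one real node and no trees,
or is a smooth curve with one simple sphere attached.
All such maps lie in $\fM^\star(\al)$.

For any other map, $\sum\lambda_z\ge2$.
Also $\sum\lambda_z\ge2r$, where $r$ is the number of chains and tails used.
By~\eqref{dim_e},
$$\dim\cZ_\mu(\al)\le d-(2-\dim I)\max(1,r)\le d-2+\dim I .$$
Since there are countably many models, this proves the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{main_thm}}
\label{proof_subs}

The spaces $\fM_0(\al)$ and $\fM_1(\al)$ are locally of the form $\cZ_\mu(\al)$.
For~$\fM_0$ and for the maps in~$\fM_1$ with no contracted component,
the model has $Z_z=Y_z$ for all~$z$ and no extra points.
For the other maps in~$\fM_1$, it has one real extra point,
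constrained by a tail of length~1 with a real link.
These models have indices $d$, $d-1$, and $d-1$ by~\eqref{ind_e}.
In each case $r\le1$, so only one time is involved.
Thus $\fM_0(\al)$ and $\fM_1(\al)$ are cut out transversely if $\al$ is regular.

Let $(J,\nu)$ belong to the Baire set~$\wh\cH$ of Proposition~\ref{reg_prp}.
By~\ref{Q2} and~\ref{Q3}, $\fM^\star(J,\nu)$ is a $d$-dimensional book on which $f$ is smooth.
By~\ref{Q1}, the boundary of~$f$ lies in the image of $\ov\fM(J,\nu)-\fM^\star(J,\nu)$.
Proposition~\ref{bd_prp} now gives the first claim.

Join two regular pairs by a path~$\al$ as in Proposition~\ref{reg_prp}.
By~\ref{Q2} and~\ref{Q3}, $\fM^\star(\al)$ has a relative Borel-Moore fundamental class.
Its boundary is the difference of the fundamental classes of
$\fM^\star(\al(1))$ and $\fM^\star(\al(0))$.
Let $\Omega$ be the boundary of the map $f\colon\fM^\star(\al)\lra M$.
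By Proposition~\ref{bd_prp} for the open interval and for the two endpoints,
$\Omega$ has dimension at most $d-1$.
Since $f$ is proper over $M-\Omega$, the classes of the two pseudocycles have
the same image under~\eqref{BM_e}.
They are therefore equal.

Finally, let $p'$ be a second cover.
Let $\wh p$ be the normalization of the closure of the part of
$\wt\cM\times_{\ov\cM_{g,2l}}\wt\cM'$ lying over the smooth curves.
It is a cover of degree $(\deg p)(\deg p')$.
A regular pair $(J,\nu)$ for~$p$ pulls back to a pair $(J,\wh\nu)$ for~$\wh p$.
The latter is regular, because by~\ref{S1} the strata for~$\wh p$ map to
the strata for~$p$ by local diffeomorphisms.
The induced map
$$\fM^\star(J,\wh\nu)\lra\fM^\star(J,\nu)$$
is proper and commutes with~$f$.
Over $\fM_0(J,\nu)$, it is an orientation-preserving covering of degree~$\deg p'$.
The class for~$\wh p$ is thus $\deg p'$ times the class for~$p$.
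After division by the degrees, the classes for $p$ and~$\wh p$ agree.
By symmetry, so do those for $p'$ and~$\wh p$. \qed

\section{Transversality}
\label{trans_sec}

It remains to prove Proposition~\ref{reg_prp}.
We fix a large set~$K$, and complete maps and vector fields in the Sobolev norm~$L^4_1$
and $(0,1)$-forms in the $L^4$-norm.

\subsection{Deformations and obstructions}

Let $(\Si,\fj,\si)$ be a smooth compact, possibly disconnected, curve
with an anti-holomorphic involution.
We consider equivariant maps $u\colon\Si\lra X$ of two kinds.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item\label{k1} The map~$u$ is a core for $(J,\nu)\in\cH_K$.
A \textsf{variation} is an inhomogeneous term~$\nu'$ supported in $K\times X$.
Its \textsf{effect} is the $(0,1)$-form $-\nu'(\cdot,u)$.
\item\label{k2} The map~$u$ is $J$-holomorphic,
and its restrictions to the components are simple and have distinct images.
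A variation is a tangent vector~$J'$ at~$J$ to the space of $\om$-compatible
almost complex structures.
Its effect is $\frac12J'\circ\tnd u\circ\fj$.
\end{enumerate}
Let $D_u$ be the linearization of the equation with respect to the map.
The involutions $\si$ and~$\phi$ act on sections of $u^*TX$, on $(0,1)$-forms,
and on variations, the last action in~\ref{k2} being $J'\mapsto-\phi^*J'$.
We call the invariant elements \textsf{real}.
The real variations are tangent to~$\cH_K$ or~$\cJ_\om^\phi$.

\begin{lmm}\label{onto_lmm}
Let $u$ be as in~\ref{k1} or~\ref{k2} and $P\subset\Si$ be a finite $\si$-invariant set.
Every real $(0,1)$-form is the sum of $D_u\xi$ and the effect of a real variation,
where $\xi$ is a real section with arbitrarily prescribed real restriction to~$P$.
\end{lmm}

\begin{proof}
The problem is linear and equivariant.
The average of a solution and its conjugate is thus a real solution,
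and so we can drop all reality conditions.
After subtracting a smooth section, we can also assume that the prescribed values are~0.

The restriction of~$D_u$ to the sections vanishing on~$P$ is Fredholm.
If the claim fails, some non-zero form~$\theta$ of class~$L^{4/3}$ is orthogonal
to its image and to all effects.
Then $D_u^*\theta=0$ on $\Si-P$, and $\theta$ is smooth there.
By unique continuation, it is non-zero on a dense open subset~$U$ of some component.

In case~\ref{k1}, choose a point of~$U$ that lies in the interior of~$K$.
Near this point, the graph of~$u$ is embedded in $\R\wt\cU^*\times X$.
The product of~$\theta$ with a non-negative bump function of small support around it
is therefore an effect.
This product is not orthogonal to~$\theta$.

In case~\ref{k2}, choose $z\in U$ with $\tnd_zu\ne0$ and $u^{-1}(u(z))=\{z\}$;
such points are dense in~$\Si$ by \cite[Section~2.5]{MS}.
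By the linear algebra of \cite[Lemma~3.2.2]{MS}, there is a variation~$J'$
whose effect has positive inner product with~$\theta$ at~$z$.
After $J'$ is cut off outside of a small neighborhood of~$u(z)$,
its effect has positive $L^2$-product with~$\theta$.
Both cases give a contradiction.
\end{proof}

\subsection{Universal moduli spaces}

Fix $J_0\in\cJ_\om^\phi$.
The Cayley transform $J\mapsto(J+J_0)^{-1}(J-J_0)$ and the projection of
$J_0$-anti-linear terms to $J$-anti-linear ones identify $\cH_K$ with
a convex open subset of a separable Fr\'echet space.
Let $\cP$ be either $\cH_K$ or the space of smooth paths in~$\cH_K$ with given endpoints.
In both cases, $\cP$ is a non-empty open subset of an affine Fr\'echet space
and hence a Baire space.

Each space in the definition of regularity is locally the zero set of a Fredholm section
over a separable Banach manifold, depending smoothly on $\al\in\cP$; see \cite[Chapter~3]{MS}.
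The times are coordinates on this manifold.
We trivialize the marked domains locally so that the special points stay fixed
and the complex structure varies; the evaluation maps are then smooth.
Spheres are taken with parametrizations.
This does not affect transversality, and the reparametrization groups act freely and properly.
Being simple, non-real, or unrelated is an open condition on solutions.
The \textsf{universal space} consists of the pairs formed by $\al\in\cP$ and a solution for~$\al$.
A solution is \textsf{regular} if the linearization with $\al$ fixed is onto.
We use the Sard-Smale theorem in the following form.

\begin{lmm}\label{Sard_lmm}
Let $O$ be an open subset of a universal space
on which the linearization in all variables, including~$\al$, is onto.
The elements of~$\cP$ over which all points of~$O$ are regular form a dense $G_\delta$-set.
\end{lmm}

\begin{proof}
At a given point of~$O$, a finite-dimensional space~$E$ of variations of~$\al$
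covers the cokernel, and it continues to do so nearby.
The implicit function theorem identifies the nearby solutions with a closed subset of
the product of a neighborhood in~$\cP$ and a finite-dimensional ball.
The point thus has a neighborhood $Q\subset O$ on which $E$ covers the cokernel
and whose projection to~$\cP$ is a closed map.
The non-regular points of~$Q$ then have closed image in~$\cP$.
Over each coset of~$E$, the nearby solutions form a finite-dimensional manifold,
and the non-regular ones are the critical points of its projection to the coset.
By Sard's theorem, the above image has empty interior.
Countably many such sets~$Q$ cover~$O$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{reg_prp}]
For a path, a variation at time $t\in(0,1)$ extends to a variation of the path
by means of a bump function.
Lemma~\ref{onto_lmm} thus applies to both choices of~$\cP$.

Consider first a sphere, chain, or tail.
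Adding the conjugate of each non-real sphere gives a map as in~\ref{k2},
because the spheres are pairwise unrelated.
Let $P$ consist of the points $a_j,b_j$ and their conjugates.
No two of the points $a_j,b_j$ are equal or conjugate.
By Lemma~\ref{onto_lmm}, the linearized Cauchy-Riemann equations can therefore be solved
with independent values at these points,
arbitrary in $TX^\phi$ at the real ones and in $TX$ at the others.
Each of these points occurs in at most one link.
A real link is an equation in~$X^\phi$.
Any other link involves a non-real point or the free point $x_0\in X$.
Thus the universal linearization is onto,
and Lemma~\ref{Sard_lmm} applies to the whole universal space.

For a model~$\mu$, let $O$ be the open subset of the universal space on which
each of the chains and tails is a regular point of its own space.
We solve their linearized equations separately, keeping~$\al$ fixed,
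and move the time of the core together with the time of the first of them.
What remains are the equation for the core and the conditions in the spaces~$V_z$.
They are solved by Lemma~\ref{onto_lmm} in case~\ref{k1},
with $P$ consisting of the marked points, the extra points, and the preimages of the nodes.
This last step varies only $u_0$ and~$\nu$, which do not occur in the equations
for the chains and tails.
Thus Lemma~\ref{Sard_lmm} applies to~$O$.

The regular elements of~$\cP$ are precisely the elements of the intersection of
the countably many dense $G_\delta$-sets so obtained.
For $\cP=\cH_K$, this is the first claim.
Any two pairs lie in a common~$\cH_K$, and the case of paths gives the second claim.
\end{proof}

\end{document}
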